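\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[unicode]{hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\II}{{\mathbb I}}

\title{On random irregular subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give the vertices of a $d$-regular graph on $n$ vertices independent uniform weights in $[0,1]$, and keep the edges whose endpoints have total weight at least $1$. Fox, Luo and Pham proved that if $d=o(n/(\log n)^{12})$, then with high probability each of the degrees $0,\dots,d$ occurs $(1+o(1))n/(d+1)$ times in the resulting subgraph. We give a short, self-contained proof, valid for all $d=o(n/(\log n)^{2})$. It consists of two applications of a single identity, which comes from an exchange of weights between adjacent vertices.
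\end{abstract}

\section{Introduction}

For a graph $H$, write $m(H,k)$ for the number of its vertices of degree $k$. Let $G$ be a $d$-regular graph on $n$ vertices. A spanning subgraph of $G$ has $d+1$ possible degrees, and Alon and Wei \cite{AW} asked how evenly these can be used. They conjectured that some spanning subgraph $H$ has every $m(H,k)$ within $2$ of $n/(d+1)$; see \cite{CTW,MX} for progress. They also posed the weaker problem of finding, when $d=o(n)$, a spanning subgraph $H$ with
\begin{equation}\label{eqn:asymp}\tag{$*$}
m(H,k)=(1+o(1))\frac{n}{d+1}\qquad\text{for all } 0\le k\le d.
\end{equation}
The latter problem was recently solved by Montgomery, Pokrovskiy and Sudakov \cite{MPS}.

Their solution starts from a random construction which Frieze, Gould, Karo\'nski and Pfender \cite{Frieze} introduced in work on irregularity strength. The vertices of $G$ receive independent weights $x(v)$, each uniform in $[0,1]$, and the \emph{irregular random subgraph} $H=H(G)$ consists of the edges $uv$ of $G$ with $x(u)+x(v)\ge 1$. The degree of each vertex in $H$ is uniform on $\{0,\dots,d\}$, so each $m(H,k)$ has mean
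\[
\mu=\frac{n}{d+1}.
\]
Whether $H$ itself satisfies \eqref{eqn:asymp} with high probability is therefore a question of concentration. This was established for $d=o((n/\log n)^{1/4})$ in \cite{Frieze}, and for $d=o((n/\log n)^{1/3})$ in \cite{AW}. Fox, Luo and Pham \cite{FLP} reached $d=o(n/(\log n)^{12})$ using the martingale Bernstein inequality and a lengthy estimate of the conditional variances. Very recently, Hou, Hu and Wang \cite{HHW} obtained the range $d=o(n/\log n)$ conjectured in \cite{FLP}, together with a sharp bound on the largest deviation. They condition on which weights exceed $1/2$, express the conditional probabilities as Beta-distributed spacings, and apply Finner's inequality \cite{Finner}. Separate second moment arguments handle the conditional means, the atypical vertices and the case of bounded $d$.

The purpose of this paper is to give a simpler proof of the theorem of Fox, Luo and Pham, in the following stronger form.

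\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $G$ is a $d$-regular graph on $n\ge 3$ vertices, then with probability at least $1-1/n$, the irregular random subgraph $H=H(G)$ satisfies
\[
|m(H,k)-\mu|\le C\left(\sqrt{\mu}\,\log n+(\log n)^2\right)\qquad\text{for all } 0\le k\le d.
\]
In particular, if $d=o(n/(\log n)^2)$, then \eqref{eqn:asymp} holds with high probability.
\end{theorem}

The range here contains that of \cite{FLP}, and is smaller than that of \cite{HHW} by a factor of $\log n$. The gain is in the proof, which treats all $d$ and $k$ at once and quotes only the inequalities of H\"older, Minkowski and Markov. We observe that a vertex can be given any prescribed degree by an exchange of weights with at most one neighbor, and that this exactly simulates conditioning on its degree. Applying this fact inside a neighborhood shows that an exchange has little effect on $m(H,k)$. Applying it to the whole graph then bounds the central moments of $m(H,k)$.

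Several ingredients have precedents. The description of a degree as a rank is taken from \cite{AW}, and the resulting symmetry underlies the variance bound in \cite{FLP}. Our exchange is a \emph{size-bias coupling}, modeled on the one for local maxima of a random function on a graph, which goes back to Baldi, Rinott and Stein \cite{BRS}. Ghosh and Goldstein \cite{GG} used such couplings to prove concentration. The passage from a coupling to moments in Lemma~\ref{lem:moment} is a simple instance of the method of Chatterjee \cite{Chatterjee} and of Barbour, Ross and Wen \cite{BRW}. Finally, a bound on the number of vertices of degree $k$ in a neighborhood is also a step in \cite{FLP}, where it is proved by conditioning and Chernoff bounds. The main new point is that the coupling yields such a bound by itself, through a short recursion.

Section~\ref{sec:exchange} describes the exchange, and Section~\ref{sec:moments} proves Theorem~\ref{thm:main}. Logarithms are natural, and $\|W\|_p=\EE[|W|^p]^{1/p}$.

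\section{The exchange argument}\label{sec:exchange}

Let $N(v)$ be the neighborhood of $v$ in $G$, and let $N_+(v)=N(v)\cup\{v\}$. We regard random variables as functions of the weight vector $x$. Write $\deg_x(v)$ for the degree of $v$ in the subgraph determined by $x$, and $\II_{v,k}(x)$ for the indicator that $\deg_x(v)=k$. Discarding a null set, we assume that the $2n$ numbers $x(v)$ and $1-x(v)$ are distinct.

The \emph{list} of $v$ has $d+1$ entries, indexed by $N_+(v)$: the entry at $v$ is $1-x(v)$, and the entry at $u\in N(v)$ is $x(u)$. Thus $\deg_x(v)$ is the number of entries in this list that exceed the entry at $v$.

For $u\in N(v)$, let $\sigma_{vu}x$ be obtained from $x$ by the replacement
\[
\big(x(v),\,x(u)\big)\longmapsto\big(1-x(u),\,1-x(v)\big),
\]
and let $\sigma_{vv}x=x$. In either case $\sigma_{vu}x$ has the same distribution as $x$, and $\sigma_{vu}$ transposes the entries at $v$ and $u$ in the list of $v$. As $u$ runs over $N_+(v)$, each entry of the list is brought to position $v$ once. Hence, for each $k\in\{0,\dots,d\}$, \emph{exactly one} of the $d+1$ vectors $\sigma_{vu}x$ gives $v$ degree $k$. We call this vector $x^{v,k}$.

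\begin{lemma}\label{lem:exchange}
For every vertex $v$, every $k\in\{0,\dots,d\}$ and every bounded measurable function $F$,
\[
\EE[\II_{v,k}(x)F(x)]=\frac{1}{d+1}\,\EE[F(x^{v,k})].
\]
\end{lemma}

\begin{proof}
By the definition of $x^{v,k}$,
\[
F(x^{v,k})=\sum_{u\in N_+(v)}\II_{v,k}(\sigma_{vu}x)\,F(\sigma_{vu}x).
\]
Each of the $d+1$ summands has expectation $\EE[\II_{v,k}(x)F(x)]$.
\end{proof}

We also need to know how an exchange affects the other vertices.

\begin{claim}\label{claim:local}
Let $u\in N_+(v)$ and $z\notin\{u,v\}$. Passing from $x$ to $\sigma_{vu}x$ changes the degree of $z$ by at most $2$, and does not change it unless $z\in N(u)\cup N(v)$.
\end{claim}

\begin{proof}
Only the weights of $u$ and $v$ can change, so the only edges at $z$ that can be affected are $zu$ and $zv$.
\end{proof}

\section{Concentration via high moments}\label{sec:moments}

Fix $k\in\{0,\dots,d\}$, let $X=m(H,k)=\sum_v\II_{v,k}$, and let
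\[
D(x)=\max_v\big|X(x^{v,k})-X(x)\big|.
\]
Our first lemma shows that $D$ is small, and the second shows that $D$ controls the deviation of $X$.

\begin{lemma}\label{lem:sup}
For every positive integer $p\ge\log n$, we have $\|D\|_p\le 40p$.
\end{lemma}

\begin{lemma}\label{lem:moment}
For every even integer $p\ge2$, we have $\|X-\mu\|_p\le\max\Big(p\|D\|_p,\ \sqrt{ep\mu\|D\|_p}\Big)$.
\end{lemma}

We deduce the theorem first, and prove the lemmas in the two subsections that follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=2\lceil\log n\rceil\le 4\log n$ and $t=40p^2+11p\sqrt{\mu}$. The two lemmas give $\|X-\mu\|_p\le t$, so by Markov's inequality,
\[
\PP[|X-\mu|>et]\le e^{-p}\le n^{-2}.
\]
A union bound over the $d+1\le n$ values of $k$ proves the first assertion, with $C=2000$. If $d=o(n/(\log n)^2)$, then $(\log n)^2=o(\mu)$, and so $\sqrt{\mu}\log n+(\log n)^2=o(\mu)$.
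\end{proof}

\subsection{The effect of one exchange}

An exchange can move other vertices into or out of degree $k$, but by Claim~\ref{claim:local} it moves their degrees only slightly. We therefore count the vertices whose degree lies in a window around $k$, and widen the window each time Lemma~\ref{lem:exchange} is used.

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
For a vertex $w$ and an integer $j\ge2$, let
\[
Y_{w,j}(x)=\big|\{z\in N(w):|\deg_x(z)-k|\le j\}\big|,\qquad Z_{w,j}=Y_{w,j}+j.
\]
Suppose that $x^{v,k}=\sigma_{vu}x$. By Claim~\ref{claim:local}, a vertex $z\notin\{u,v\}$ with $\II_{z,k}(x^{v,k})\ne\II_{z,k}(x)$ is counted by $Y_{u,2}(x)$ or by $Y_{v,2}(x)$. Hence
\begin{equation}\label{eq:DZ}
D\le 2+2\max_w Y_{w,2}\le 2\max_w Z_{w,2}.
\end{equation}

Now fix $w$ and drop it from the notation. For any vertex $v$ and any degree $i$, Claim~\ref{claim:local} gives $Y_j(x^{v,i})\le Y_{j+2}(x)+2$, that is,
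\[
Z_j(x^{v,i})\le Z_{j+2}(x).
\]
By Lemma~\ref{lem:exchange} with $F=Z_j^r$, it follows that $\EE[\II_{v,i}Z_j^r]\le\EE[Z_{j+2}^r]/(d+1)$ for every integer $r\ge0$. Since $Y_j$ is a sum of at most $(2j+1)d$ indicators $\II_{v,i}$, and $Z_j\le Z_{j+2}$, we obtain
\[
\EE[Z_j^{r+1}]=\EE[Y_jZ_j^r]+j\,\EE[Z_j^r]\le(3j+1)\,\EE[Z_{j+2}^r].
\]
Applying this successively with $(j,r)=(2,p-1),(4,p-2),\dots,(2p,0)$ gives
\[
\EE[Z_2^p]\le 7\cdot13\cdots(6p+1)\le(7p)^p.
\]
This holds for each of the $n\le e^p$ vertices $w$, so \eqref{eq:DZ} yields $\EE[D^p]\le 2^pn(7p)^p\le(40p)^p$.
\end{proof}

\subsection{The central moments}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Write $W=X(x)-\mu$ and $W_v=X(x^{v,k})-\mu$, so that $|W_v-W|\le D$. Applying Lemma~\ref{lem:exchange} with $F=(X-\mu)^{p-1}$ and summing over $v$, we get
\[
\EE[W^p]=\EE[XW^{p-1}]-\mu\,\EE[W^{p-1}]=\frac{1}{d+1}\sum_v\EE\big[W_v^{p-1}-W^{p-1}\big].
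\]
By the mean value theorem, $W_v^{p-1}-W^{p-1}\le pD(|W|+D)^{p-2}$. Put $a=\|W\|_p$ and $b=\|D\|_p$. Since $p$ is even, the inequalities of H\"older and Minkowski give
\[
a^p\le p\mu\,\EE\big[D(|W|+D)^{p-2}\big]\le p\mu\,\|D\|_{p/2}\,\big\||W|+D\big\|_p^{p-2}\le p\mu b\,(a+b)^{p-2}.
\]
If $a\le pb$, we are done. Otherwise $(a+b)^{p-2}\le(1+1/p)^p\,a^{p-2}\le e\,a^{p-2}$, and hence $a^2\le ep\mu b$.
\end{proof}

\end{document}
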